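# A short proof of the global BMO gradient estimate on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Yang and Yang proved that solutions of $\operatorname{div}(A\nabla u)=\operatorname{div}f$, with Dirichlet or Neumann conditions, have gradient in BMO up to the boundary when $f\in\mathrm{BMO}$. Their hypothesis is that $A$ and the slope of the boundary have mean oscillation $o(1/\log(1/r))$ at scale $r$. We give a short proof of this theorem in full generality, for both boundary conditions at once, by blowing up at the largest scale at which the estimate could fail. The only elliptic estimates used are the energy inequality and Caccioppoli's inequality.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz domain, and put $\Omega_r(x)=\Omega\cap B(x,r)$. Vectors and matrices carry the Euclidean norm, and $H^1=W^{1,2}$. We write
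$$
g_E=\frac1{|E|}\int_Eg,\qquad \operatorname{mo}_Eg=\frac1{|E|}\int_E|g-g_E| .
$$
Let $A$ be a real measurable matrix on $\Omega$, not necessarily symmetric. We assume it is *$\mu$-elliptic*, meaning that $A\xi\cdot\xi\ge\mu|\xi|^2$ for all $\xi$ and $|A|\le1/\mu$.

**Hypothesis (H).** There is a function $\sigma$ on an interval $(0,r_0)$, with $\sigma(r)\log(1/r)\to0$ as $r\to0$, such that for $r<r_0$:

* $\operatorname{mo}_{\Omega_r(x)}A\le\sigma(r)$ for all $x\in\Omega$;
* $\operatorname{mo}_{B'}\nabla\psi\le\sigma(r)$ whenever $\psi$ is one of the finitely many Lipschitz functions whose graphs describe $\partial\Omega$, and $B'$ is a ball of radius $r$ in the domain of $\psi$.

The second condition does not depend on the choice of charts (Remark 3). The norms of $\mathrm{BMO}_r(\Omega)$ and $\mathrm{BMO}_{r,+}(\Omega)$ in [4] are, respectively,
$$
[g]=\inf\{\|\tilde g\|_{\mathrm{BMO}(\mathbb R^n)}:\tilde g|_\Omega=g\},\qquad \|g\|_*=[g]+\|g\|_{L^2(\Omega)} .
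$$

**Theorem 1** (Dong–Yang–Yang [4, Theorem 1.5]). *Assume (H). Let $V=H^1_0(\Omega)$ (Dirichlet problem) or $V=H^1(\Omega)$ (Neumann problem). Suppose that $\|f\|_*<\infty$, that $u\in V$, and that*
$$
\int_\Omega(A\nabla u-f)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in V. \tag{1.1}
$$
*Then $\|\nabla u\|_*\le C\|f\|_*$, with $C$ independent of $u$ and $f$. In the Dirichlet case, $\|\nabla u\|_*\le C[f]$.*

### Previous work

Acquistapace [1] proved the Dirichlet estimate for these coefficients on $C^{1,\alpha}$ domains. Breit, Cianchi, Diening and Schwarzacher [3] treated the Dirichlet problem for the $p$-Laplacian under the boundary condition in (H), and studied its sharpness.

Theorem 1 is due to Dong, Yang and Yang, and theirs is the only earlier proof of it that I know. It uses:

* comparison solutions and Gehring's lemma up to the boundary;
* a radius-dependent change of variables, as in [3];
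* separate inhomogeneous half-space decay estimates for the two boundary conditions;
* the characterization of the pointwise multipliers of $\mathrm{BMO}(\Omega)$;
* absorption arguments over all scales, at the boundary and in the interior.

### What is new

The contribution of this paper is the proof, which needs none of these ingredients. It rests on three observations.

1. Freezing the coefficients produces the error $(A-\bar A)\nabla u$, which is why [4] needs higher integrability. We keep $A$ in the operator and subtract a linear function from the solution. The error is then $(A-\bar A)\xi$ with $\xi$ *constant*, and $L^2$ suffices.
2. One fixed test function shows that this linear function can be chosen to satisfy the boundary condition. After that, the Dirichlet, Neumann and interior cases have the same proof.
3. It is enough to examine essentially the largest scale at which the estimate fails. No iteration, a priori BMO bound, regularization or Liouville theorem is needed.

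The general method is classical. Blow-up proofs of Schauder estimates are due to Simon [10], and compactness lemmas like Lemma 2 are familiar from, for example, Avellaneda and Lin [2]. Blow-ups that use only the scales above a threshold appear in Serra [9]. Inequalities (2.2) and (2.3) below are the elementary facts behind the multiplier theorem [5]. As in [1, 3, 4], hypothesis (H) serves to cancel the logarithmic growth of averages.

### Results used

Besides standard Sobolev space theory, we use two classical facts about BMO. In both, $P$ ranges over cubes with sides parallel to the axes.

* **John–Nirenberg** [6]. For every such cube $Q$ and $1\le p<\infty$,
$$\Big(\frac1{|Q|}\int_Q|g-g_Q|^p\Big)^{1/p}\le C_{n,p}\sup_{P\subset Q}\operatorname{mo}_Pg .$$
* **Jones** [7]. On a bounded Lipschitz domain, $[g]\le C_\Omega\sup_{P\subset\Omega}\operatorname{mo}_Pg$. This is used only to express the conclusion in terms of $[\,\cdot\,]$.

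After a dilation we may assume $\operatorname{diam}\Omega<1$. Then, for $x\in\overline\Omega$, we have $|\Omega_r(x)|\ge cr^n$ if $r\le1$, and $\Omega_r(x)=\Omega$ if $r\ge1$. We may also assume that $\sigma$ is nondecreasing: shrink $r_0$ and replace $\sigma(r)$ by $\sup_{s\le r}\sigma(s)$, which is still $o(1/\log(1/r))$.

## 2. Elementary inequalities

Put
$$
\|g\|_E=\Big(\frac1{|E|}\int_E|g|^2\Big)^{1/2},\qquad \operatorname{osc}_Eg=\|g-g_E\|_E=\min_{q\text{ constant}}\|g-q\|_E .
$$

If $E\subset E'$, then
$$
(\operatorname{osc}_Eg)^2+|g_E-g_{E'}|^2=\|g-g_{E'}\|_E^2\le\frac{|E'|}{|E|}(\operatorname{osc}_{E'}g)^2 . \tag{2.1}
$$

For a bounded matrix function $b$, the identity $bg-b_Eg_E=b(g-g_E)+(b-b_E)g_E$ gives
$$
\operatorname{osc}_E(bg)\le\|b\|_\infty\operatorname{osc}_Eg+\|g\|_E\operatorname{osc}_Eb . \tag{2.2}
$$

If $x\in\overline\Omega$, $r\le\frac12$, and $\operatorname{osc}_{\Omega_s(x)}g\le M$ for all $s\ge r$, then
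$$
\|g\|_{\Omega_r(x)}\le C\big(M+\|g\|_{L^2(\Omega)}\big)\log(1/r). \tag{2.3}
$$
Indeed, by (2.1), doubling the radius changes the mean by at most $CM$. After at most $C\log(1/r)$ doublings the mean is $g_\Omega$.

Finally,
$$
C^{-1}[g]\le\sup_{x\in\overline\Omega,\ r>0}\operatorname{osc}_{\Omega_r(x)}g\le C[g]. \tag{2.4}
$$
The first inequality follows from (2.1) and Jones's theorem. The second follows from (2.1) and the John–Nirenberg inequality for an extension of $g$.

## 3. A compactness lemma on a cube

We treat three cases together.

* *Interior:* $Q=(-1,1)^n$, $\Gamma=\emptyset$, and $X=H^1(Q)$.
* *Neumann:* $Q=(-1,1)^{n-1}\times(0,2)$, $\Gamma=(-1,1)^{n-1}\times\{0\}$, and $X=H^1(Q)$.
* *Dirichlet:* $Q$ and $\Gamma$ as in the Neumann case, and $X=\{v\in H^1(Q):v|_\Gamma=0\}$.

A *test function* is an element of $X$ that vanishes near $\partial Q\setminus\Gamma$. We say that *$v$ solves $(a,g)$* if $v\in X$ and
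$$\int_Q(a\nabla v-g)\cdot\nabla\varphi=0\qquad\text{for all test functions }\varphi.$$
We use the same terms on $Q_\rho=\rho Q$.

If $a$ is $\lambda$-elliptic, testing with $\chi^2v$ for a cutoff $\chi$ gives Caccioppoli's inequality
$$
\|\nabla v\|_{L^2(Q_s)}\le C(n,\lambda,s,t)\big(\|v\|_{L^2(Q_t)}+\|g\|_{L^2(Q_t)}\big),\qquad 0<s<t\le1. \tag{3.1}
$$

**Lemma 2.** *Let $v_k$ solve $(a_k,g_k)$, where each $a_k$ is $\lambda$-elliptic. Suppose that, for some $M>0$,*
$$
\operatorname{osc}_Q\nabla v_k\le M,\qquad \operatorname{osc}_Qg_k\to0,\qquad (1+\|\nabla v_k\|_Q)\operatorname{osc}_Qa_k\to0 .
$$
*Then, for $0<\theta\le\frac12$,*
$$
\liminf_{k\to\infty}\ \operatorname{osc}_{Q_\theta}\nabla v_k\le C(n,\lambda)\,M\theta .
$$

*Proof.* Dividing $v_k$ and $g_k$ by $M$, we assume $M=1$. Bars denote means over $Q$, and $m_k=\overline{\nabla v_k}$. Constants depend only on $n$ and $\lambda$.

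**Step 1: a linear solution.** We claim that for large $k$ there is $\xi_k\in\mathbb R^n$ such that
$$
|\xi_k-m_k|\le C\qquad\text{and}\qquad y\mapsto\xi_k\cdot y\ \text{ solves }(\bar a_k,\bar g_k).
$$
Drop the index $k$. In the interior case, take $\xi=m$.

In the other two cases, fix a smooth $\eta$ that vanishes near $\partial Q\setminus\Gamma$ and has $\int_\Gamma\eta=-1$. Then $\int_Q\nabla\eta=e_n$. So if a vector field $F$ satisfies $\int_QF\cdot\nabla\eta=0$, then for every $q\in\mathbb R^n$,
$$
|q\cdot e_n|=\Big|\int_Q(q-F)\cdot\nabla\eta\Big|\le C\|F-q\|_Q . \tag{3.2}
$$

*Dirichlet case.* We need $\xi$ to be parallel to $e_n$. For $i<n$, take $F=(\partial_iv)e_n-(\partial_nv)e_i$ and $q=\bar F$. Since $v\nabla\eta=0$ on $\partial Q$, integration by parts gives $\int_QF\cdot\nabla\eta=0$. Hence $|m\cdot e_i|\le C$ by (3.2), and $\xi=(m\cdot e_n)e_n$ works.

*Neumann case.* We need $(\bar a\xi-\bar g)\cdot e_n=0$. Take $F=a\nabla v-g$ and $q=\bar am-\bar g$. The equation gives $\int_QF\cdot\nabla\eta=0$. Moreover,
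$$
F-q=a(\nabla v-m)+(a-\bar a)m-(g-\bar g),
$$
so $\|F-q\|_Q\le C$ for large $k$. Hence $|q\cdot e_n|\le C$ by (3.2). Since $\bar a_{nn}\ge\lambda$, the vector $\xi=m-\bar a_{nn}^{-1}(q\cdot e_n)e_n$ works.

**Step 2: strong convergence.** Let $w_k=v_k-\xi_k\cdot y$. In the interior and Neumann cases, also subtract a constant so that $w_k$ has mean zero. By Step 1 and Poincaré's inequality, $\|w_k\|_{H^1(Q)}\le C$. Subtracting the equations of $v_k$ and $\xi_k\cdot y$ shows that $w_k$ solves $(a_k,h_k)$, where
$$
h_k=(g_k-\bar g_k)-(a_k-\bar a_k)\xi_k .
$$
Since $|\xi_k|\le C+\|\nabla v_k\|_Q$, the hypotheses give $h_k\to0$ in $L^2(Q)$.

Pass to a subsequence along which $w_k\to w$ weakly in $H^1(Q)$ and strongly in $L^2(Q)$. As $\operatorname{osc}_Qa_k\to0$, we may also assume that $a_k$ converges a.e. to a constant $\lambda$-elliptic matrix $b$. For each test function $\varphi$, dominated convergence gives $a_k^T\nabla\varphi\to b^T\nabla\varphi$ in $L^2$. Thus $w$ solves $(b,0)$, and $\|w\|_{H^1(Q)}\le C$.

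It follows that $w_k-w$ solves $\big(a_k,\ h_k+(b-a_k)\nabla w\big)$. This datum tends to $0$ in $L^2$, again by dominated convergence. By (3.1),
$$
\nabla w_k\to\nabla w\quad\text{in }L^2(Q_{1/2}).
$$

**Step 3: the limit is smooth.** This is Nirenberg's difference quotient argument [8]. For $i<n$, the difference quotients of $w$ in the direction $e_i$ solve $(b,0)$ on slightly smaller cubes. By (3.1) they are bounded in $H^1(Q_s)$ for each $s<1$. So $\partial_iw$ solves $(b,0)$ on $Q_s$, with the same bound. Repeating this, we get
$$
\|\partial^\alpha w\|_{L^2(Q_{1/2})}\le C(n,\lambda,\alpha)\qquad\text{whenever }\alpha_n\le1 .
$$
The equation $b_{nn}\partial_n^2w=-\sum_{(i,j)\ne(n,n)}b_{ij}\partial_i\partial_jw$ extends this bound to all $\alpha$, by induction on $\alpha_n$. By Sobolev embedding, $|\nabla^2w|\le C$ on $Q_{1/2}$. Along the subsequence, therefore,
$$
\operatorname{osc}_{Q_\theta}\nabla v_k=\operatorname{osc}_{Q_\theta}\nabla w_k\longrightarrow\operatorname{osc}_{Q_\theta}\nabla w\le C\theta .\qquad\square
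$$

## 4. Proof of Theorem 1

### Flattening

To each $z\in\overline\Omega$ we attach a map $\Phi$ and one of the cubes of Section 3.

* If $z\in\Omega$, take $\Phi(y)=z+y$ and the interior cube.
* If $z\in\partial\Omega$, use one of the charts in (H). After a rigid motion, $z=0$ and $\Omega$ is locally $\{x_n>\psi(x')\}$. Take $\Phi(y)=(y',y_n+\psi(y'))$ and the boundary cube.

In both cases $\Phi$ is bi-Lipschitz and preserves measure. Its Jacobian matrix $J$ satisfies $J^{\pm1}=I\pm e_n\otimes(\nabla\psi,0)$, with $\psi=0$ in the interior case.

Fix $K\ge\sqrt n$ large and then $\rho_0>0$ small, independently of $z$. Call $\rho$ *admissible* if $\rho\le\rho_0$ and, in the interior case, $K\rho\le\operatorname{dist}(z,\partial\Omega)$. For admissible $\rho$,
$$
\Omega_{\rho/K}(z)\subset\Phi(Q_\rho)\subset\Omega_{K\rho}(z). \tag{4.1}
$$
Put $v=u\circ\Phi$ and $G=(\nabla u)\circ\Phi$. Changing variables in (1.1) shows that $v$ solves $(a,g)$ on $Q_\rho$, where
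$$
\nabla v=J^TG,\qquad a=J^{-1}(A\circ\Phi)J^{-T},\qquad g=J^{-1}(f\circ\Phi). \tag{4.2}
$$
The matrix $a$ is $\lambda$-elliptic, with $\lambda=\lambda(\mu,\Omega)$. Moreover,
$$
\operatorname{osc}_{Q_\rho}J^{\pm1}+\operatorname{osc}_{Q_\rho}a\le C\sigma(K\rho). \tag{4.3}
$$

To see this, let $P\subset Q_\rho$ be a cube with centre $y$ and side $2s$. The set $\Phi(P)$ lies in $\Omega_{Ks}(\Phi(y))$ and has comparable measure. Likewise, the projection of $P$ to $\mathbb R^{n-1}$ lies in a ball of radius $Ks$ of comparable measure. So (H) gives
$$\operatorname{mo}_P(A\circ\Phi)+\operatorname{mo}_PJ^{\pm1}\le C\sigma(K\rho).$$
By John–Nirenberg, $\operatorname{osc}_{Q_\rho}(A\circ\Phi)$ and $\operatorname{osc}_{Q_\rho}J^{\pm1}$ are at most $C\sigma(K\rho)$. The bound for $a$ follows from (2.2), since all three factors of $a$ are bounded.

### The largest bad scale

Testing (1.1) with $u$ gives $\|\nabla u\|_{L^2(\Omega)}\le\mu^{-1}\|f\|_{L^2(\Omega)}$. By (2.4), it therefore suffices to prove
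$$
\operatorname{osc}_{\Omega_r(x)}\nabla u\le C\|f\|_*\qquad\text{for all }x\in\overline\Omega,\ r>0 .
$$

Suppose there is no such $C$. Call $r$ *bad* for $u$ if $\operatorname{osc}_{\Omega_r(x)}\nabla u>1$ for some $x\in\overline\Omega$. By homogeneity, there are solutions $u_k$ with data $\|f_k\|_*\to0$, each of which has a bad radius.

If $r$ is bad for $u_k$, with centre $x$, then
$$
c\min(r,1)^n\le|\Omega_r(x)|\le\|\nabla u_k\|_{L^2(\Omega)}^2\longrightarrow0 .
$$
So the supremum of the bad radii of $u_k$ tends to $0$. Choose a bad radius $r_k$ greater than half this supremum. Then $r_k\to0$, and there are points $x_k\in\overline\Omega$ with
$$
\operatorname{osc}_{\Omega_{r_k}(x_k)}\nabla u_k>1, \tag{4.4}
$$
whereas
$$
\operatorname{osc}_{\Omega_s(x)}\nabla u_k\le1\qquad\text{for all }x\in\overline\Omega,\ s\ge2r_k . \tag{4.5}
$$

Along a subsequence, $\operatorname{dist}(x_k,\partial\Omega)/r_k$ either tends to infinity or stays bounded. In the first case let $z_k=x_k$. In the second, let $z_k$ be a boundary point nearest to $x_k$. In either case there is a fixed $N\ge2$ such that
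$$
\Omega_{r_k}(x_k)\subset\Omega_{Nr_k/K}(z_k). \tag{4.6}
$$
Let $\Phi_k,J_k,v_k,G_k,a_k,g_k$ be the objects defined above for $z_k,u_k,f_k$.

### The contradiction

Fix $\theta\in(0,\frac12]$, and set
$$
R_k=Nr_k/\theta,\qquad L_k=\log(1/r_k).
$$
From now on, **$C$ is independent of both $k$ and $\theta$**. The symbol $o(\cdot)$ refers to $k\to\infty$ with $\theta$ fixed.

Let $\rho$ be either $R_k$ or $\theta R_k$. For large $k$ it is admissible at $z_k$, and $K\rho\ge2r_k$. We bound oscillations on $\Omega_{K\rho}(z_k)$ by (4.5) for $\nabla u_k$ and by (2.4) for $f_k$, and then apply (2.3). Transferring these bounds to $Q_\rho$ by (4.1) and (2.1) gives
$$
\begin{aligned}
\operatorname{osc}_{Q_\rho}G_k&\le C, &\qquad \|G_k\|_{Q_\rho}&\le CL_k,\\
\operatorname{osc}_{Q_\rho}(f_k\circ\Phi_k)&=o(1), & \|f_k\circ\Phi_k\|_{Q_\rho}&=o(L_k).
\end{aligned}
$$
In particular, $\|\nabla v_k\|_{Q_\rho}\le CL_k$. Since $\rho/r_k$ is constant, (4.3) and (H) give
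$$
\operatorname{osc}_{Q_\rho}J_k^{\pm1}+\operatorname{osc}_{Q_\rho}a_k=o(1/L_k).
$$

Now apply the product inequality (2.2) to (4.2). The logarithms cancel, and for large $k$,
$$
\operatorname{osc}_{Q_{R_k}}\nabla v_k\le C,\qquad
\operatorname{osc}_{Q_{R_k}}g_k=o(1),\qquad
(1+\|\nabla v_k\|_{Q_{R_k}})\operatorname{osc}_{Q_{R_k}}a_k=o(1).
$$
These are the hypotheses of Lemma 2 for the rescaled functions $R_k^{-1}v_k(R_ky)$, $a_k(R_ky)$ and $g_k(R_ky)$. Hence
$$
\liminf_{k\to\infty}\ \operatorname{osc}_{Q_{\theta R_k}}\nabla v_k\le C\theta . \tag{4.7}
$$

On the other hand, $\theta R_k=Nr_k$. By (4.6) and (4.1), the set $\Phi_k(Q_{\theta R_k})$ contains $\Omega_{r_k}(x_k)$, and the ratio of their measures is at most $(2N)^n/c$. Use (4.4), then (2.1), and then (2.2) for $G_k=J_k^{-T}\nabla v_k$:
$$
1<\operatorname{osc}_{\Omega_{r_k}(x_k)}\nabla u_k
\le C\operatorname{osc}_{Q_{\theta R_k}}G_k
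\le C\operatorname{osc}_{Q_{\theta R_k}}\nabla v_k+o(1).
$$
Together with (4.7), this gives $1\le C\theta$, which is false for small $\theta$. We have proved that $\|\nabla u\|_*\le C\|f\|_*$.

In the Dirichlet case, (1.1) is unchanged if $f$ is replaced by $f-f_\Omega$. Since $\|f-f_\Omega\|_*\le C[f]$ by (2.4), the last assertion of the theorem follows. $\square$

## 5. Complements

**Remark 3 (choice of charts).** As in the proof in [4], we imposed (H) on Lipschitz charts. This loses no generality. Suppose the oscillation bound holds in graph charts with $\psi$ merely in $W^{1,1}$. In such a chart the outer unit normal satisfies $\nu\,dS=(\nabla\psi,-1)\,dx'$. Apply the inequality
$$|\xi|\,\Big|\frac{\xi}{|\xi|}-\frac{\zeta}{|\zeta|}\Big|\le2|\xi-\zeta|$$
with $\xi=(\nabla\psi,-1)$ and $\zeta$ its mean over a ball of radius $r$. It shows that on every surface ball $S$ of small radius $r$,
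$$\int_S|\nu-\nu_0|\,dS\le C\sigma(r)r^{n-1}$$
for some constant vector $\nu_0$. In any Lipschitz chart, the slope $-\nu'/\nu_n$ is a Lipschitz function of $\nu$. It therefore satisfies (H) with $C\sigma(Cr)$ in place of $\sigma(r)$.

**Remark 4 (the constant).** The proof does not give a numerical value for $C$. It is unchanged, however, if $A$ depends on $k$ while $\mu$ and $\sigma$ stay fixed. So $C$ depends only on $\Omega$, $\mu$ and $\sigma$.

The BMO estimate for the Robin problem, [4, Theorem 1.9(i)], also has a short derivation. It avoids the $W^{1,p}$ theory and the Hardy space duality used in [4].

**Corollary 5.** *Assume (H), and let $0\le\beta\in L^\infty(\partial\Omega)$ be positive on a set of positive measure. If $u\in H^1(\Omega)$ satisfies*
$$
\int_\Omega(A\nabla u-f)\cdot\nabla\varphi+\int_{\partial\Omega}\beta u\varphi\,dS=0\qquad\text{for all }\varphi\in H^1(\Omega),
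$$
*then $\|\nabla u\|_*\le C\|f\|_*$.*

*Proof.* Assume $\|f\|_*\le1$, so that $\|f\|_{L^{2n}(\Omega)}\le C$ by John–Nirenberg.

We first bound $u$ by Stampacchia's truncation method [11]. For $t\ge0$, let $E_t=\{|u|>t\}$ and $u_t=\operatorname{sgn}(u)(|u|-t)_+$. Test the equation with $u_t$, and use $uu_t\ge u_t^2$ together with Friedrichs' inequality
$$\|\varphi\|_{H^1}^2\le C\Big(\int_\Omega|\nabla\varphi|^2+\int_{\partial\Omega}\beta\varphi^2\,dS\Big).$$
This gives $\|u_t\|_{H^1}\le C\|f\|_{L^2(E_t)}\le C|E_t|^{\frac12-\frac1{2n}}$. By Hölder's inequality and the embedding $W^{1,1}\subset L^{n/(n-1)}$,
$$
Y(t):=\|u_t\|_{L^1}\le C|E_t|^{\frac1n+\frac12}\|u_t\|_{H^1}\le C|E_t|^{1+\frac1{2n}} .
$$
Since $Y(t)=\int_t^\infty|E_s|\,ds$, we get $(Y^{1/(2n+1)})'\le-c$ a.e. on $\{Y>0\}$. Also $Y(0)\le C$. Hence $Y$ vanishes for some $t\le C$, that is, $\|u\|_\infty\le C$.

Taking $\varphi=1$ gives $\int_{\partial\Omega}\beta u\,dS=0$. The $L^1$ trace and Poincaré inequalities then yield
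$$
\Big|\int_{\partial\Omega}\beta u\varphi\,dS\Big|\le C\|\varphi-\varphi_\Omega\|_{L^1(\partial\Omega)}\le C\|\nabla\varphi\|_{L^1(\Omega)} .
$$
By the Hahn–Banach theorem, this boundary integral equals $\int_\Omega h\cdot\nabla\varphi$ for a vector field $h$ with $\|h\|_\infty\le C$. Thus $u$ solves the Neumann problem with datum $f-h$, and Theorem 1 applies. $\square$

The results of [4] for Hardy space data are deduced there from these BMO estimates by duality. We do not repeat that deduction.
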